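\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\subl}[1]{\subsection{}\label{#1}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\bk}{\mathbf k}
\newcommand{\bu}{\mathbf U}
\newcommand{\bz}{\mathbf Z}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rd}{{}^*}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}

\title[The level of a finite-dimensional module]{Quantum vertex operators and\\ the level of a finite-dimensional module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a simple finite-dimensional module over an untwisted quantum affine algebra. We prove that $V$ admits a non-zero vertex operator of level~$k$ if and only if it embeds in a tensor product of fundamental modules in which no spectral parameter exceeds an earlier one by a factor $q^{2rk}$ or more, $r$ being the lacing number. This gives a necessary and sufficient condition for the tensor product of an integrable highest weight module and a simple loop module to be simple. We compute the least such~$k$ from the Drinfeld polynomials for two families of modules.
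\end{abstract}
\maketitle

\section{Introduction}

Chari and Greenstein~\cite{CG1} showed that a quantum affine algebra has three kinds of simple integrable modules with finite-dimensional weight spaces: the highest weight modules $V(\Lambda)$, their duals, and the simple summands $L^s(V)$ of the loop module of a simple finite-dimensional module~$V$. This paper is about the maps which connect these families, namely the quantum vertex operators
$$V(\Lambda)\otimes L^s(V)\longrightarrow V(\Lambda')$$
of Frenkel and Reshetikhin~\cite{FR}. We determine the modules $V$ for which a non-zero such map exists at a given level.

The question has two other forms. It asks which loop modules occur in the space of linear maps from $V(\Lambda)$ to $V(\Lambda')$; such embeddings were one of the motivations of~\cite{CG1}. It also asks when $V(\Lambda)\otimes L^s(V)$ is simple, in which case one obtains a simple integrable module with infinite-dimensional weight spaces.

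For affine Lie algebras the simplicity of this tensor product was studied in~\cite{CP1,A}, and a criterion was given in~\cite{GZ}. There $V$ is a tensor product of evaluation modules. In the quantum case no such description is available. The answer is not determined by the highest weight of $V$ either: for $\lie{sl}_2$, the module with Drinfeld polynomial $(1-au)(1-bu)$ has a vertex operator of level one exactly when $b/a\ne q^{\pm2}$. Vertex operators were described in~\cite{DJO} for modules with a global crystal basis, but such modules are very special. For arbitrary~$V$, Chari and Greenstein~\cite{CG2} proved that $V(\Lambda)\otimes L^s(V)$ is either simple or filtered by highest weight modules, and gave sufficient conditions for each alternative.

Our result is a necessary and sufficient condition, valid for all $V$, at all positive levels and in all untwisted types. Let $V(i,a)$ denote the fundamental modules, let $\hgt a$ be the order of $a$ at $q=0$, and let $r\in\{1,2,3\}$ be the lacing number. We show (Theorems~\ref{main1} and~\ref{main2}) that, for $\Lambda$ of level $k$, a non-zero vertex operator exists if and only if $V$ is isomorphic to a submodule of some
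$$V(i_1,a_1)\otimes\cdots\otimes V(i_N,a_N),\qquad \hgt a_l-\hgt a_j<2rk\quad\text{for all $j<l$}.$$
Otherwise $V(\Lambda)\otimes L^s(V)$ is simple. The $a_j$ need not come from the Drinfeld polynomials of~$V$.

In Section~\ref{V} we study the matrix $N(V)$ of dimensions of the spaces of vertex operators. We combine the filtration of~\cite{CG2} with the cyclic symmetry behind the quantum Knizhnik--Zamolodchikov equation of~\cite{FR}. The outcome is the identity $N(V\otimes V')=N(V)N(V')$ in an explicit range of spectral parameters, where the tensor product may well be reducible (Proposition~\ref{V40}).

Section~\ref{C} contains the proof of the criterion. Sufficiency follows from this identity and duality. For necessity we tensor $V$ with Kirillov--Reshetikhin modules and divide by submodules which carry no vertex operators, until the remaining parameters lie in a short interval. This step uses results of Kashiwara, Kim, Oh and Park~\cite{KKOP2}.

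The last section deals with $V(\Lambda)\otimes L^s(V)$ and with the least admissible~$k$. We do not have a closed formula for this number in terms of Drinfeld polynomials in general. We give one for simple tensor products of Kirillov--Reshetikhin modules, and one for $\lie{sl}_{n+1}$ with $n$ large, in terms of the Zelevinsky involution.

\section{Preliminaries}\label{P}

\subl{P10}
Let $\bk$ be the algebraic closure of $\mathbf C(q)$. Extend the order of vanishing at $q=0$ to a homomorphism $\hgt:\bk^\times\to\mathbf Q$, called the {\em height}. Thus $\hgt q=1$.

Let $\lie g$ be a complex simple Lie algebra with set of nodes $I$, highest root $\theta$, half-sum of positive roots $\rho$ and dual Coxeter number $h^\vee$. Let $\alpha_i$, $i\in\hat I=I\cup\{0\}$, be the simple roots of its untwisted affinization, so that $\delta=\alpha_0+\theta$. Normalize the invariant form by $(\alpha_i|\alpha_i)=2d_i$, with the $d_i$ coprime positive integers, and choose it to be rational on weights. Put $r=d_0=\max d_i$, $q_i=q^{d_i}$ and $c_i=r/d_i$. A weight $\mu$ has level $k$ if $(\mu|\delta)=rk$.

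We fix an integer $k\ge1$ and a set $P_k$ of representatives, modulo $\bz\delta$, of the dominant integral weights of level~$k$. This set is finite.

\subl{P20}
Let $\wh\bu$ be the quantum affine algebra over $\bk$, with generators $E_i,F_i,K_i^{\pm1}$, $i\in\hat I$, and $D^{\pm1}$. As in~\cite{CG1} we take
$$\Delta(E_i)=E_i\otimes K_i^{-1}+1\otimes E_i,\qquad \Delta(F_i)=F_i\otimes1+K_i\otimes F_i.$$
Let $\bu$ be the subalgebra obtained by omitting $D^{\pm1}$, and let $\bu^+$ and $\bu^-$ be generated by the $E_i$ and the $F_i$ respectively. All modules are of type~$1$.

We write $V(\Lambda)$ for the simple integrable $\wh\bu$-module of highest weight $\Lambda$ and $u_\Lambda$ for its highest weight vector. Its graded dual $V(\Lambda)^\#$ has a lowest weight vector $u^\#_\Lambda$, and the pairing $V(\Lambda)^\#\otimes V(\Lambda)\to\bk$ is invariant. Integrable $\wh\bu$-modules in the category $\mathcal O$ are direct sums of modules $V(\Lambda)$ (cf.~\cite[6.2]{L}).

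Let $V$ be a finite-dimensional $\bu$-module. For $a\in\bk^\times$ let $V_a$ be its twist by the Hopf automorphism which multiplies $E_0$ by $a$ and $F_0$ by $a^{-1}$ and fixes the other generators. The loop module $L(V)=V[t^{\pm1}]$ is the $\wh\bu$-module defined in the same way with $t$ in place of $a$, graded by the degree in~$t$. Hence $L(V)/(t-a)L(V)=V_a$.

The two duals of $V$ have invariant pairings $V^*\otimes V\to\bk$ and $V\otimes\rd V\to\bk$, and
\begin{equation}\label{adj}
\begin{gathered}
\Hom_\bu(M,V\otimes M')=\Hom_\bu(V^*\otimes M,M'),\\
\Hom_\bu(M,M'\otimes V)=\Hom_\bu(M\otimes\rd V,M'),\\
\Hom_\bu(M,\rd V\otimes M')=\Hom_\bu(V\otimes M,M').
\end{gathered}
\end{equation}

\subl{P30}
A simple finite-dimensional $\bu$-module $V$ is determined by its Drinfeld polynomials $\pi_i(u)$, $i\in I$. The {\em parameters} of $V$ are the pairs $(i,a)$ such that $1-au$ divides $\pi_i(u)$, counted with multiplicity. The fundamental module $V(i,a)$ has the single parameter $(i,a)$, and $V(i,a)_b\cong V(i,ab)$. The height of $(i,a)$, and of $V(i,a)$, is $\hgt a$.

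A {\em word} is a tensor product of fundamental modules, and its factors are its {\em letters}. The empty word is~$\bk$. The first assertion below is proved in~\cite{C,Ka} and the other two in~\cite[\S6]{FM}.

\begin{prop}\leavevmode
\begin{enumerate}
\item A simple module is a quotient of the word formed by its parameters in order of non-increasing height, and a submodule of the reversed word.
\item The modules $V(i,a)^*$ and $\rd V(i,a)$ are fundamental, of heights $\hgt a-rh^\vee$ and $\hgt a+rh^\vee$ respectively.
\item The normalized $R$-matrix $V(i,a)\otimes V(j,b)\to V(j,b)\otimes V(i,a)$, a rational function of $b/a$, is regular and invertible if $|\hgt a-\hgt b|>rh^\vee$.
\end{enumerate}
\end{prop}

\subl{P40}
The Kirillov--Reshetikhin module $W^{(i)}_s(a)$ is the simple module with parameters $(i,aq_i^{-2j})$, $0\le j<s$. Note that we label it by its parameter of greatest height.

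\begin{lem}
Let $s\ge1$ and $x=\hgt a$.
\begin{enumerate}
\item If the heights of the letters of a word lie in an interval, then so do the heights of the parameters of its composition factors.
\item If $x-2d_i(s-1)\le\hgt b<x+2d_i$, then
$$W^{(i)}_s(a)\otimes V(j,b)\cong V(j,b)\otimes W^{(i)}_s(a).$$
\item There is an exact sequence
$$0\to W^{(i)}_{s+1}(a)\to W^{(i)}_s(aq_i^{-2})\otimes V(i,a)\to Q\to0,$$
where $Q$ is simple and its parameters have heights in $[x-2d_is,x)\cap(x+\bz)$.
\end{enumerate}
\end{lem}

\begin{proof}
By~\cite[\S6]{KKOP2}, Kirillov--Reshetikhin modules are the modules attached to $i$-boxes when the fundamental modules are listed by increasing height. Part~(ii) is then a case of the theorem in~\cite[\S4]{KKOP2} that commuting $i$-boxes give commuting modules; see also~\cite[\S3]{OS}. It is shown in~\cite[\S4]{KKOP2} as well that the two factors in~(iii) are real and that their invariant $\mathfrak d$ equals~$1$. By~\cite[\S4]{KKOP1} their product has length two, and its socle is the head of the opposite product, which is $W^{(i)}_{s+1}(a)$.

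For the bounds on heights we use $q$-characters, with the notation of~\cite{FM}. The monomials of $V(i,a)$ are products of $Y_{i,a}$ with factors $A_{j,b}^{-1}$, $b\in aq^\bz$, and they involve no variable of height less than $\hgt a$ (cf.~\cite[\S\S4,6]{FM}). The monomial $A_{j,b}^{-1}$ contains $Y_{j,bq_j}^{-1}$, and all its other variables have smaller height.

Consider a dominant monomial of a word whose letters have height at most~$x$. Each of its factors $A_{j,b}^{-1}$ satisfies $\hgt(bq_j)\le x$, for otherwise a variable of greatest height would have negative exponent. This proves~(i), and it also shows that these factors contribute no positive power of a variable of height~$x$.

Every monomial of $W_s^{(i)}(b)$ other than the highest one has the factor $A_{i,bq_i}^{-1}$ (cf.~\cite[\S4]{H}). So the highest monomial of $Q$ has a factor $A^{-1}_{i,aq_i^{-1}}$ or a factor $A^{-1}_{i,aq_i}$. The second has just been excluded, and the first cancels $Y_{i,a}$. Thus $Q$ has no parameter of height~$x$, and (iii) follows from~(i).
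\end{proof}

\section{Spaces of vertex operators}\label{V}

\subl{V10}
For a $\bu$-module $M$ let $M_\bu$ be its largest trivial quotient. Given $\Lambda,\Lambda'\in P_k$ and a $\bu$-module $V$ of level zero, set
$$Z_{\Lambda\Lambda'}(V)=\big(V(\Lambda')^\#\otimes V(\Lambda)\otimes V\big)_\bu.$$
This is a right exact functor of $V$. Its dual is the space of {\em vertex operators}
$$\Hom_\bu\big(V(\Lambda)\otimes V,\overline{V(\Lambda')}\big),$$
where the bar denotes the direct product of the weight spaces.

\begin{lem}
Let $V,V'$ be $\bu$-modules of level zero and let $S\subset V$ be a subspace stable under all $E_i$ and $K_i^{\pm1}$. Then the subspaces
$$V(\Lambda')^\#\otimes\bu(u_\Lambda\otimes S)\otimes V'\qquad\text{and}\qquad u^\#_{\Lambda'}\otimes u_\Lambda\otimes S\otimes V'$$
have the same image in $Z_{\Lambda\Lambda'}(V\otimes V')$.
\end{lem}

\begin{proof}
We have $E_i(u_\Lambda\otimes v)=u_\Lambda\otimes E_iv$, so $\bu(u_\Lambda\otimes S)=\bu^-(u_\Lambda\otimes S)$. For weight vectors $\xi\in V(\Lambda')^\#$, $y\in V(\Lambda)\otimes V$ and $v'\in V'$, the class of $\xi\otimes F_iy\otimes v'$ is a linear combination of the classes of $F_i\xi\otimes y\otimes v'$ and $\xi\otimes y\otimes F_iv'$. This reduces us to $y\in u_\Lambda\otimes S$. Now write $V(\Lambda')^\#=\bu^+u^\#_{\Lambda'}$ and move the $E_i$ off the first factor in the same way.
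\end{proof}

Since $u_\Lambda\otimes V$ generates $V(\Lambda)\otimes V$, the space $Z_{\Lambda\Lambda'}(V)$ is a quotient of $V$. For finite-dimensional $V$ we may therefore define the matrix
$$N(V)=\big(\dim Z_{\Lambda\Lambda'}(V)\big)_{\Lambda,\Lambda'\in P_k}.$$
By the lemma and a comparison of weights, $N(\bk)$ is the identity matrix. Also $N(V_a)=N(V)$, because twisting by $a$ does not change the $\bu$-modules $V(\Lambda)$ and $V(\Lambda')^\#$. If $V'$ is a quotient of $V$, then $N(V')\le N(V)$ entrywise.

\subl{V20}
Fix $\Lambda\in P_k$ and a finite-dimensional $\bu$-module $V$. We use a variant of the filtration of~\cite{CG2}. Put
$$\mathcal Y=V(\Lambda)\otimes L(V),\qquad \mathcal Y^n=\bu\big(u_\Lambda\otimes t^nV[t]\big),\quad n\in\bz.$$
The $\mathcal Y^n$ are $\wh\bu$-submodules. The quotient $\mathcal Y/\mathcal Y^n$ is spanned by the images of $\bu^-(u_\Lambda\otimes Vt^j)$, $j<n$. It is thus an integrable module in the category $\mathcal O$, and so is semisimple.

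\begin{prop}\leavevmode
\begin{enumerate}
\item The multiplicity of $V(\Lambda')$ in the $\bu$-module $\mathcal Y^0/\mathcal Y^1$ is $N(V)_{\Lambda\Lambda'}$.
\item For each finite-dimensional $V'$ we have $N(V_a\otimes V')=N(V)N(V')$ for all but finitely many $a\in\bk^\times$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $m_{\Lambda'}$ be the multiplicity in~(i). The space $\mathcal Z=Z_{\Lambda\Lambda''}(L(V)\otimes V')$ is a $\bk[t^{\pm1}]$-module whose fibre at $t=a$ is $Z_{\Lambda\Lambda''}(V_a\otimes V')$. Let $\mathcal Z^n\subset\mathcal Z$ be the image of $V(\Lambda'')^\#\otimes\mathcal Y^n\otimes V'$. Then $\mathcal Z^n=t^n\mathcal Z^0$ and $\mathcal Z=\bigcup_n\mathcal Z^n$.

By Lemma~\ref{V10}, $\mathcal Z^0$ is finitely generated over $\bk[t]$. It has no $t$-torsion, so $\dim\mathcal Z^0/\mathcal Z^1$ is the rank of $\mathcal Z$, which is the dimension of almost every fibre. On the other hand,
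$$\mathcal Z/\mathcal Z^n=\big(V(\Lambda'')^\#\otimes(\mathcal Y/\mathcal Y^n)\otimes V'\big)_\bu,$$
and the surjection $\mathcal Y/\mathcal Y^1\to\mathcal Y/\mathcal Y^0$ splits. Therefore, for almost all $a$,
$$N(V_a\otimes V')_{\Lambda\Lambda''}=\dim\mathcal Z^0/\mathcal Z^1=\sum_{\Lambda'}m_{\Lambda'}N(V')_{\Lambda'\Lambda''}.$$
The case $V'=\bk$ gives (i), and then the general case gives~(ii).
\end{proof}

\subl{V30}
The next statement is the algebraic form of the quantum Knizhnik--Zamolodchikov equation of~\cite{FR}. We include the computation because the exact value of the shift is essential below.

\begin{lem}
Let $p=q^{2r(k+h^\vee)}$. For finite-dimensional $V$ and $V'$,
$$N(V\otimes V')=N(V'\otimes V_p).$$
\end{lem}

\begin{proof}
Let $M$ be $V(\Lambda)$ or $V(\Lambda')^\#$; upper signs refer to the first case. The universal $R$-matrix gives two commutativity constraints (cf.~\cite[32.1]{L}). Take the one in which $\bu^\pm$ acts on $M$. It is a finite sum on each vector of $M\otimes L(V)$, and defines an isomorphism of $\wh\bu$-modules
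\begin{equation}\label{braid}
\sigma:M\otimes L(V)\to L(V)\otimes M.
\end{equation}
It is the composite of a locally unipotent operator commuting with $t$ and the map $m\otimes v\mapsto q^{\mp(\mu|\nu)}v\otimes m$, where $\mu,\nu$ are the weights of $m,v$. The sign is checked by applying $E_i$ to $u_\Lambda\otimes v$, respectively $F_i$ to $u^\#_{\Lambda'}\otimes v$.

Since $(\mu|\delta)=\pm rk$, in both cases $\sigma t=q^{-rk}t\sigma$. Hence $M\otimes V\cong V_{q^{rk}}\otimes M$ as $\bu$-modules, and
$$V(\Lambda')^\#\otimes V(\Lambda)\otimes V\otimes V'\cong V_{q^{2rk}}\otimes V(\Lambda')^\#\otimes V(\Lambda)\otimes V'.$$

Let $S$ be the antipode. For any modules $X$ and $X'$, the space $(X\otimes X')_\bu$ is the quotient of $X\otimes X'$ by the relations $gx\otimes x'=x\otimes S(g)x'$, $g\in\bu$. The flip therefore identifies it with $(X'\otimes\widetilde X)_\bu$, where $\widetilde X$ is the twist of $X$ by $S^{-2}$. We have $S^{-2}(E_i)=q_i^2E_i$ and $S^{-2}(F_i)=q_i^{-2}F_i$. Moreover $(2\rho|\alpha_i)=2d_i$ for $i\in I$, while
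$$2d_0+(2\rho|\theta)=2rh^\vee.$$
So for finite-dimensional $X$, rescaling the weight space of weight $\nu$ by $q^{(2\rho|\nu)}$ gives $X_{q^{2rh^\vee}}\cong\widetilde X$. It remains to take $X=V_{q^{2rk}}$.
\end{proof}

\subl{V40}
We can now make Proposition~\ref{V20}(ii) effective.

\begin{prop}
Let $V$ and $V'$ be subquotients of words $T$ and $T'$. Suppose that
$$\hgt X'-\hgt X<2rk+rh^\vee$$
for every letter $X$ of $T$ and every letter $X'$ of $T'$. Then $N(V\otimes V')=N(V)N(V')$.
\end{prop}

\begin{proof}
Let $R(z):T'\otimes T_z\to T_z\otimes T'$ be the product of the normalized $R$-matrices of the letters. As a Laurent series it is a scalar multiple of the map given by the universal $R$-matrix. Hence, wherever it is regular, it sends $M'\otimes M_z$ into $M_z\otimes M'$ for all submodules $M\subset T$ and $M'\subset T'$.

For $n\ge1$ the hypothesis gives $\hgt X_{p^n}-\hgt X'>rh^\vee$. By Proposition~\ref{P30}(iii), $R(p^n)$ is defined and invertible, so it induces an isomorphism $V'\otimes V_{p^n}\cong V_{p^n}\otimes V'$. Together with Lemma~\ref{V30} this yields
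$$N(V_{p^{n-1}}\otimes V')=N(V'\otimes V_{p^n})=N(V_{p^n}\otimes V').$$
Thus $N(V\otimes V')=N(V_{p^n}\otimes V')$ for all $n\ge0$. The $p^n$ are distinct, so Proposition~\ref{V20}(ii) applies for large~$n$.
\end{proof}

\subl{V50}
We need one vanishing result. It is the counterpart of the classical fact that a primary field of level $k$ has spin at most $k/2$.

\begin{prop}
If $s>c_ik$, then $N(W_s^{(i)}(a))=0$.
\end{prop}

\begin{proof}
Put $W=W^{(i)}_s(a)$ and let $\Phi:V(\Lambda)\otimes W\to\overline{V(\Lambda')}$ be a non-zero vertex operator. The map $\iota(w)=\Phi(u_\Lambda\otimes w)$ is non-zero and commutes with $\bu^+$, and its kernel is stable under the $K_j$. A simple finite-dimensional module stays simple over the subalgebra generated by the $E_j$ and $K_j^{\pm1}$ (cf.~\cite[Proposition~3.5]{HJ}), so $\iota$ is injective.

The Drinfeld generators at the node $i$ generate a copy $\bu_i$ of $\bu_{q_i}(\wh{\lie{sl}}_2)$. Its positive Chevalley generators are $E_i$ and a root vector $E'\in\bu^+$ of weight $\delta-\alpha_i$ (cf.~\cite{Be}). The $\bu_i$-submodule $W'$ generated by the highest weight vector of $W$ is an evaluation module of dimension $s+1$. It has a basis $w_0,\dots,w_s$ with
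$$E_iw_j\in\bk^\times w_{j-1},\qquad E'w_{j-1}\in\bk^\times w_j,\qquad 1\le j\le s.$$

Over $\bu_i$ extended by $D$, the module $V(\Lambda')$ is a direct sum of simple integrable highest weight modules. They have level $c_ik$, because $q^{rk}=q_i^{c_ik}$. Choose a summand $M$ such that the projection of $\iota(W')$ to $\overline M$ is non-zero. Let $f(w)$, $w\in W'$, be the coefficient of the highest weight vector of $M$ in $\iota(w)$. As $M$ is simple and $W'$ is stable under $E_i$ and $E'$, we have $f\ne0$.

Let $m$ and $m'$ be the labels of the highest weight $\mu$ of $M$ at $\alpha_i$ and $\delta-\alpha_i$, so that $m+m'=c_ik$. Neither $\mu-(m+1)\alpha_i$ nor $\mu-(m'+1)(\delta-\alpha_i)$ is a weight of $M$. Hence $f$ vanishes on $E_i^{m+1}W'+(E')^{m'+1}W'$. If $f(w_j)\ne0$, it follows that $s-j\le m$ and $j\le m'$. Thus $s\le c_ik$.
\end{proof}

\section{Classification of simple modules admitting vertex operators}\label{C}

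\subl{C10}
We first name the words which appear in the criterion.

\begin{defn}
A word $X_1\otimes\cdots\otimes X_N$ is {\em $k$-bounded} if $\hgt X_l-\hgt X_j<2rk$ for all $j<l$. It is {\em weakly $k$-bounded} if $\hgt X_l-\hgt X_j\le2rk$ for all $j<l$.
\end{defn}

\begin{thm}\label{main1}
For a simple finite-dimensional $\bu$-module $V$ and $k\ge1$, the following are equivalent.
\begin{enumerate}
\item There is a non-zero vertex operator $V(\Lambda)\otimes V\to\overline{V(\Lambda')}$ for some $\Lambda,\Lambda'$ of level~$k$, that is, $N(V)\ne0$.
\item The matrix $N(V)$ has no zero row and no zero column.
\item The module $V$ embeds in a $k$-bounded word.
\end{enumerate}
\end{thm}

Clearly (ii) implies (i). The other two implications occupy the rest of this section.

\subl{C20}
That (iii) implies (ii) is contained in the next statement.

\begin{prop}
If $V$ is a non-zero submodule of a $k$-bounded word $T$, then $N(V)$ has no zero row and no zero column.
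\end{prop}

\begin{proof}
We use induction on the length of $T$. For the empty word, $N(V)$ is the identity.

Write $T=X\otimes T'$ with $X$ the first letter. By~\eqref{adj} the inclusion of $V$ gives a non-zero map $X^*\otimes V\to T'$; let $V'$ be its image. For every letter $X'$ of $T$,
$$\hgt X'-\hgt X^*=\hgt X'-\hgt X+rh^\vee<2rk+rh^\vee.$$
So Proposition~\ref{V40} applies, and
$$N(X^*)N(V)=N(X^*\otimes V)\ge N(V').$$
By induction $N(V')$ has no zero column. Hence $N(V)$ has none.

For the rows write $T=T'\otimes X$ with $X$ the last letter, and let $V'$ be the image of the non-zero map $V\otimes\rd X\to T'$. Now $\hgt\rd X-\hgt X'<2rk+rh^\vee$ for every letter $X'$ of $T$. Thus $N(V)N(\rd X)\ge N(V')$, and we conclude in the same way.
\end{proof}

\subl{C30}
The following lemma removes one letter of greatest height from a word.

\begin{lem}
Let $V$ be a quotient of a non-empty weakly $k$-bounded word $T$, and let $x$ be the greatest height of a letter of $T$. Write $T=T'\otimes V(i,a)\otimes T''$, where $V(i,a)$ is the first letter of height~$x$, and put $W=W^{(i)}_{c_ik}(aq_i^{-2})$. Then $W\otimes V$ has a quotient $V_1$ with the following properties.
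\begin{enumerate}
\item $N(V_1)=N(W)N(V)$. Moreover, $N(V)\ne0$ implies $N(V_1)\ne0$.
\item $V_1$ is a quotient of a weakly $k$-bounded word $T'\otimes B\otimes T''$, where the letters of $B$ have heights in $[x-2rk,x)\cap(x+\bz)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $W^+=W^{(i)}_{c_ik+1}(a)$. The least height of a parameter of $W$, and of $W^+$, is $x-2rk$. The letters of $T'$ have heights in $[x-2rk,x)$, so they commute with both $W$ and $W^+$ by Lemma~\ref{P40}(ii). In particular
$$W\otimes T\cong T'\otimes W\otimes V(i,a)\otimes T'',$$
and Lemma~\ref{P40}(iii) gives an exact sequence
$$0\to J\to W\otimes T\to T'\otimes Q\otimes T''\to0,\qquad J\cong W^+\otimes T'\otimes T''.$$
Let $V_1$ be the quotient of $W\otimes V$ by the image of $J$.

All letters of $T$ have height at most $x$. By Proposition~\ref{P30}(i) we may therefore apply Proposition~\ref{V40} to $W^+\otimes(T'\otimes T'')$ and to $W\otimes V$. Using Proposition~\ref{V50} we obtain
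$$N(J)=N(W^+)N(T'\otimes T'')=0,\qquad N(W\otimes V)=N(W)N(V).$$
As the functors $Z_{\Lambda\Lambda'}$ are right exact, $N(V_1)=N(W)N(V)$. The heights of the parameters of $W$ differ by less than $2rk$, so $W$ embeds in a $k$-bounded word. By Proposition~\ref{C20}, $N(W)$ has no zero column. All entries being non-negative, (i) follows.

By construction $V_1$ is a quotient of $T'\otimes Q\otimes T''$. The simple module $Q$ is a quotient of a word $B$ formed by its parameters, and their heights are as stated. In $T'\otimes B\otimes T''$, every letter of $T'\otimes B$ has height at least $x-2rk$ and no letter has height greater than $x$. Since $T''$ is weakly $k$-bounded, so is the whole word.
\end{proof}

\subl{C40}
We now prove that (i) implies (iii) in Theorem~\ref{main1}. Let $V$ be simple with $N(V)\ne0$. By Proposition~\ref{P30}(i), $V$ is a quotient of a word with non-increasing heights, and such a word is weakly $k$-bounded. Apply Lemma~\ref{C30} repeatedly, for as long as the current word has two letters whose heights differ by $2rk$ or more.

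This process stops. Indeed, at each step the current word contains a letter of height at most $x-2rk$, so the least height never decreases. No new class of heights modulo $\bz$ appears, so all heights which occur belong to one finite set. Each step replaces a letter of greatest height by letters of smaller height, and this can happen only finitely often.

Suppose that there are $n\ge0$ steps, with greatest heights $x_1\ge\cdots\ge x_n$ and Kirillov--Reshetikhin modules $W_1,\dots,W_n$. We arrive at a quotient $V_n$ of $W_n\otimes\cdots\otimes W_1\otimes V$ such that
\begin{equation}\label{red}
N(V_n)=N(W_n)\cdots N(W_1)N(V)\ne0.
\end{equation}
In particular $V_n\ne0$. It is a quotient of a word whose heights differ by less than $2rk$ and, if $n\ge1$, do not exceed $x_n$. By Lemma~\ref{P40}(i) and Proposition~\ref{P30}(i), a simple quotient of $V_n$ embeds in a word $B_0$ with the same two properties.

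We thus have a non-zero map $W_n\otimes\cdots\otimes W_1\otimes V\to B_0$. By~\eqref{adj} it gives a non-zero map
$$V\longrightarrow\rd W_1\otimes\cdots\otimes\rd W_n\otimes B_0,$$
which is injective because $V$ is simple.

Each $W_j$ is a quotient of a word with heights in $[x_j-2rk,x_j)$. By Proposition~\ref{P30}(ii), $\rd W_j$ embeds in a word $B_j$ with heights in
$$[\,x_j+rh^\vee-2rk,\ x_j+rh^\vee).$$
Hence $V$ embeds in $B_1\otimes\cdots\otimes B_n\otimes B_0$. For $j\ge1$, every letter which lies in $B_j$ or to its right has height less than $x_j+rh^\vee$. Since $B_0$ is $k$-bounded, so is the whole word. This completes the proof of Theorem~\ref{main1}.\qed

\begin{rem}
Modules whose composition factors have parameters in a fixed half-open interval of heights of length $2rk$ form a category of the kind introduced by Hernandez and Leclerc~\cite{HL}. By~\eqref{red}, the vertex operators of an arbitrary simple module are controlled by one object $V_n$ of such a category. The proof also shows that $N(V)\ne0$ if and only if $V_n\ne0$, and $V_n$ is constructed from $V$ in finitely many steps.
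\end{rem}

\section{Irreducibility of $V(\Lambda)\otimes L^s(V)$}\label{I}

\subl{I10}
Let $V$ be a simple finite-dimensional $\bu$-module with $\dim V>1$. By~\cite[Theorem~1]{CG1}, $L(V)$ is a finite direct sum of simple $\wh\bu$-modules $L^s(V)$, which are permuted cyclically by multiplication by~$t$.

\begin{defn}
The {\em level} $\ell(V)$ is the least $k\ge1$ such that $V$ embeds in a $k$-bounded word.
\end{defn}

It is finite: by Proposition~\ref{P30}(i), $\ell(V)\le k$ as soon as the heights of the parameters of $V$ differ by less than $2rk$.

\begin{thm}\label{main2}
Let $\Lambda$ be a dominant weight of level $k\ge1$. For every $s$ the following are equivalent.
\begin{enumerate}
\item The $\wh\bu$-module $V(\Lambda)\otimes L^s(V)$ is not simple.
\item The module $V(\Lambda)\otimes L^s(V)$ has a quotient $V(\Lambda')$ for some dominant $\Lambda'$.
\item The module $L^s(V)$ embeds in $\Hom_\bk(V(\Lambda),V(\Lambda'))$ for some dominant $\Lambda'$.
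\item $\ell(V)\le k$.
\end{enumerate}
\end{thm}

\begin{proof}
It is proved in~\cite{CG2} that $V(\Lambda)\otimes L^s(V)$ is either simple, or has a strictly decreasing exhaustive $\bz$-filtration whose successive quotients are integrable modules in the category $\mathcal O$. In the second case its quotient by a term of the filtration is a union of such modules, hence a non-zero sum of modules $V(\Lambda')$. So (i) implies~(ii). The converse holds because the degrees of $V(\Lambda)\otimes L^s(V)$ are not bounded above.

Conditions (ii) and (iii) are equivalent by adjunction, since~\eqref{braid} restricts to an isomorphism $V(\Lambda)\otimes L^s(V)\cong L^s(V)\otimes V(\Lambda)$.

We may assume that $\Lambda\in P_k$. Multiplication by $t$ shifts weights by $\delta$, so (ii) does not depend on $s$, and it says that $\mathcal Y=V(\Lambda)\otimes L(V)$ has a quotient $V(\Lambda')$. If it has one, then $Z_{\Lambda\Lambda'}(L(V))\ne0$, where $\Lambda'$ is taken modulo $\bz\delta$. This finitely generated $\bk[t^{\pm1}]$-module then has a non-zero fibre $Z_{\Lambda\Lambda'}(V_a)$. Hence $N(V)\ne0$, and (iv) holds by Theorem~\ref{main1}.

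Conversely, (iv) and Theorem~\ref{main1} show that the row $\Lambda$ of $N(V)$ is non-zero. By Proposition~\ref{V20}(i) the semisimple module $\mathcal Y/\mathcal Y^1$ is non-zero, which gives~(ii).
\end{proof}

\subl{I20}
We compute the level for a first family.

\begin{prop}
If $V=W^{(i_1)}_{s_1}(a_1)\otimes\cdots\otimes W^{(i_m)}_{s_m}(a_m)$ is simple, then
$$\ell(V)=\max_j\,\lceil s_j/c_{i_j}\rceil.$$
\end{prop}

\begin{proof}
As $V$ is simple, we may permute the factors so that $\hgt a_1\ge\cdots\ge\hgt a_m$. Suppose that $s_j\le c_{i_j}k$ for all $j$. Then the $j$th factor embeds in a word with heights in $(\hgt a_j-2rk,\hgt a_j]$, and the product of these words is $k$-bounded.

Conversely let $N(V)\ne0$, and write $V=W^{(i)}_s(a)\otimes V'$ with $a=a_1$. Assume that $s>c_ik$. By Proposition~\ref{P30}(i) and the cyclicity of the word occurring there~\cite{C,Ka}, $W^{(i)}_s(a)$ is a quotient of $W^{(i)}_{c_ik+1}(a)\otimes B$, where $B$ is the word formed by its remaining parameters. Propositions~\ref{V40} and~\ref{V50} give
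$$N(V)\le N(W^{(i)}_{c_ik+1}(a))\,N(B\otimes V')=0,$$
a contradiction. So $s\le c_ik$. Then $N(V)=N(W_s^{(i)}(a))N(V')$ by Proposition~\ref{V40}. Hence $N(V')\ne0$, and we finish by induction on~$m$.
\end{proof}

For $\lie g=\lie{sl}_2$ every simple module has this form~\cite{CP2}, so $\ell(V)$ is the length of the longest $q$-string in the Drinfeld polynomial of~$V$.

\subl{I30}
Finally let $\lie g=\lie{sl}_{n+1}$. Attach to a parameter $(i,a)$ the segment
$$\{aq^{1-i},aq^{3-i},\dots,aq^{i-1}\}.$$
The parameters of $V$ then form a multisegment $\mathfrak m$. Let $\mathfrak m^t$ be its image under the Zelevinsky involution, which is computed by the algorithm of~\cite{MW}.

\begin{prop}
Suppose that $\mathfrak m$ has at most $n$ points, counted with multiplicity, and that their heights differ by at most $n+1$. Then $\ell(V)$ is the greatest cardinality of a segment of~$\mathfrak m^t$.
\end{prop}

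\begin{proof}
For each segment of $\mathfrak m^t$ take the Kirillov--Reshetikhin module at the node $1$ whose parameters are the points of that segment. List these modules as $W_1,\dots,W_m$, so that their greatest heights do not increase.

The Schur--Weyl functor of~\cite{CP3} is exact and takes induction products to tensor products. It sends the two one-dimensional modules of the affine Hecke algebra attached to a segment to a fundamental module and to a Kirillov--Reshetikhin module at the node~$1$. The classification of~\cite{Z} therefore shows that $V$ is a submodule of $W_1\otimes\cdots\otimes W_m$ and a quotient of $W_m\otimes\cdots\otimes W_1$.

If all segments of $\mathfrak m^t$ have at most $k$ points, the first product embeds in a $k$-bounded word, as in~\ref{I20}. Conversely, we have $n+1<2k+h^\vee$, so Proposition~\ref{V40} gives $N(V)\le N(W_m)\cdots N(W_1)$. If $N(V)\ne0$, then every $N(W_j)$ is non-zero. By Proposition~\ref{V50}, no segment of $\mathfrak m^t$ has more than $k$ points.
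\end{proof}

\end{document}
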